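\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{quest}[thm]{Question}

\newcommand{\A}{\mathfrak A}
\newcommand{\B}{\mathfrak B}
\newcommand{\D}{\mathfrak D}
\newcommand{\J}{\mathfrak J}
\newcommand{\M}{\mathfrak M}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\ep}{\varepsilon}
\newcommand{\df}{\operatorname{def}}
\newcommand{\Pf}{{\em Proof}. }
\newcommand{\EPf}{\hfill$\square$}

\begin{document}

\title{Dimension-free stability of Euclidean Jordan algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a finite-dimensional normed algebra which satisfies the axioms of a JB-algebra up to $\ep$ is $O(\ep)$-isomorphic to a Euclidean Jordan algebra, with constants independent of the dimension. We deduce a stable form of the Effros--St{\o}rmer theorem: the almost fixed points of an almost idempotent unital positive map form a Euclidean Jordan algebra, up to an error which is linear in the defect and independent of the dimension. Results of this kind were previously known, by work of Kitaev, for $C^*$-algebras and completely positive maps.
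\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to show that the Jordan--von Neumann--Wigner classification of finite-dimensional algebras of observables survives a small violation of its axioms, where the meaning of ``small'' does not depend on the size of the algebra. We then apply this to positive maps which are nearly idempotent.

\subsection{Basic setup}

All vector spaces are real. A Jordan algebra is a commutative algebra satisfying $(x^2y)x=x^2(yx)$. A \emph{JB-algebra} is a Jordan algebra with a complete norm such that $\|xy\|\le\|x\|\|y\|$ and $\|x^2+y^2\|\ge\|x\|^2$. The finite-dimensional ones are the \emph{Euclidean} Jordan algebras, which we always equip with the spectral norm. By~\cite{JNW} they are direct sums of simple algebras, and the simple algebras are:
\begin{itemize}
\item $\R$, of rank one;
\item the spin factors $\R e\oplus\R f\oplus V$, of rank two, where $e,f$ are orthogonal idempotents, $V\ne0$ is a Euclidean space, and $ev=fv=v/2$, $v^2=|v|^2(e+f)$ for $v\in V$;
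\item the algebras $H_r(\F)$ of Hermitian matrices, of rank $r\ge3$, where $\F=\R,\mathbb C,\mathbb H$, or $\F=\mathbb O$ and $r=3$.
\end{itemize}

Let $0<\ep\le\frac12$. An \emph{$\ep$-JB algebra} is a nonzero finite-dimensional normed space $A$, with a commutative bilinear product and an element $1$, such that for all $x,y\in A$:
\begin{enumerate}
\item[(A1)] $\|xy\|\le(1+\ep)\|x\|\|y\|$;
\item[(A2)] $\|x^2+y^2\|\ge(1-\ep)\|x\|^2$;
\item[(A3)] $\|(x^2y)x-x^2(yx)\|\le\ep\|x\|^3\|y\|$;
\item[(A4)] $\|1x-x\|\le\ep\|x\|$.
\end{enumerate}
By symmetry, it suffices to check (A2) when $\|y\|\le\|x\|$. The axioms imply $\|1\|=1+O(\ep)$. The \emph{defect} of a linear map between normed algebras is
\[ \df\varphi=\sup_{\|a\|,\|b\|\le1}\|\varphi(a)\varphi(b)-\varphi(ab)\|. \]

The problem is to decide whether $A$ must be close to an exact algebra. In a fixed dimension this follows from compactness, but the required $\ep$ then depends on the dimension. The cohomological perturbation theory of Johnson~\cite{Jo1} and Raeburn--Taylor~\cite{RT} compares nearby exact products, whereas here no exact product is given. Kitaev~\cite{Ki} solved the associative problem: a finite-dimensional $\ep$-$C^*$-algebra is $O(\ep)$-isomorphic to a $C^*$-algebra, uniformly in the dimension. He used this to describe almost idempotent completely positive maps.

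For maps which are only positive, the relevant structure is a Jordan algebra. Effros and St{\o}rmer~\cite{ES} proved that the range of a unital positive projection $P$ is a JB-algebra under the product $P(xy)$; see~\cite{LW} for recent uses of Jordan algebras in the theory of positive maps. Kitaev's arguments depend on associativity and complete positivity. To our knowledge, the corresponding questions for Jordan algebras and positive maps have remained open, even without a rate.

\subsection{Main results}

\begin{thm}\label{main}
There are absolute constants $\ep_0,C>0$ with the following property. For every $\ep$-JB algebra $A$ with $\ep\le\ep_0$, there are a Euclidean Jordan algebra $J$ and a linear bijection $\varphi:J\to A$ such that $\varphi(1)=1$, $\df\varphi\le C\ep$, and
\[ (1-C\ep)\|a\|\le\|\varphi(a)\|\le(1+C\ep)\|a\|\qquad(a\in J). \]
\end{thm}

The linear rate is optimal, since the existence of such a map with defect $\delta$ implies (A3) with constant $O(\delta)$.

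In the next statement, $B=H_N(\mathbb C)$ carries the operator norm and the Jordan product.

\begin{thm}\label{positive}
There are absolute constants $\eta_0,C>0$ with the following property. Let $\Phi:B\to B$ be a unital positive linear map with $\|\Phi^2-\Phi\|\le\eta$, where $0<\eta\le\eta_0$. Then there are a Euclidean Jordan algebra $J$ and unital linear maps $\Delta:J\to B$, $\Upsilon:B\to J$, of norm at most $1+C\eta$, such that
\[ \Upsilon\Delta=I,\qquad\|\Delta\Upsilon-\Phi\|\le C\eta,\qquad
\|\Upsilon(\Delta(a)\Delta(b))-ab\|\le C\eta\|a\|\|b\|. \]
\end{thm}

The norm bounds make $\Delta$ and $\Upsilon$ positive up to $C\eta$: if $0\le a\le1$, then $\Delta(a)\ge-C\eta$, and likewise for $\Upsilon$. We do not claim exact positivity; see Question~\ref{q1}.

From~\cite{Ki} we take the plan of enlarging an embedded matrix algebra step by step, reducing the error after each step. The reduction is provided by the following result.

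\begin{prop}\label{improve}
There are absolute constants $\delta_0,\kappa>0$ with the following property. Let $A$ be an $\ep$-JB algebra, let $J$ be a simple Euclidean Jordan algebra, and let $\varphi:J\to A$ be linear with
\[ \tfrac23\|a\|\le\|\varphi(a)\|\le\tfrac32\|a\|,\qquad\df\varphi\le\delta_0. \]
If $J$ has rank two, assume also that $\varphi$ is onto. Then there is a linear map $\psi:J\to A$ with $\|\psi-\varphi\|\le2\kappa\df\varphi$ and $\df\psi\le\kappa\ep$.
\end{prop}

To prove it, we divide the defect by its norm and pass to an ultraproduct. This yields an exact extension of Jordan algebras, to which coordinatization and Johnson's averaging argument~\cite{Jo2} apply. The second ingredient is the existence of nontrivial idempotents. Kitaev obtains them from the topology of an approximate unitary group. We obtain them from the fact that a real quadratic map has an eigenvector.

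\section{Preliminaries}

\subsection{Peirce spaces and coordinates}

References for this subsection are~\cite{Ja} and~\cite[chap.~2 and~3]{HS}. We write $L_xy=xy$ and $U_x=2L_x^2-L_{x^2}$. In a unital Jordan algebra, $U_{U_xy}=U_xU_yU_x$, and $U_s$ is an involutive automorphism if $s^2=1$. Idempotents lift modulo square-zero ideals, by the formula $3x^2-2x^3$. Idempotents of a JB-algebra are called projections. An injective homomorphism of JB-algebras is isometric.

Let $p_1,\dots,p_k$ be orthogonal idempotents in a Jordan algebra $E$, with sum $p$. The \emph{corner} $U_pE$ is a subalgebra with unit $p$. It is the direct sum of the \emph{Peirce spaces} $E_{ij}=E_{p_ip_j}$, which are the ranges of the idempotent operators $U_{p_i}$ (for $i=j$) and $4L_{p_i}L_{p_j}$ (for $i\ne j$). Peirce spaces with disjoint index sets have product zero. If $x\in E_{12}$, then $x^2\in E_{11}+E_{22}$, $x^3\in E_{12}$, and the Jordan identity gives
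\begin{equation}\label{balance}
(x^2p_1)x=\tfrac12x^3=(x^2p_2)x.
\end{equation}

Denote the diagonal matrix units of $H_k(\R)$ by $e_i$, and the symmetrized off-diagonal ones by $u_{ij}$. We shall use three classical theorems.

\smallskip\noindent
\emph{Matrix units.} If $v_j\in E_{1j}$ and $v_j^2=p_1+p_j$ for $2\le j\le k$, then there is a unique homomorphism $H_k(\R)\to E$ with $e_i\mapsto p_i$ and $u_{1j}\mapsto v_j$.

\smallskip\noindent
\emph{Coordinatization.} If $E$ contains $H_k(\R)$, $k\ge3$, with the same unit, then $E=H_k(D)$ for a unital alternative algebra $D$ with involution, which is associative if $k\ge4$. One can take $D=E_{12}$. The operations of $D$, and the identification of $E$ with $H_k(D)$, are given by fixed polynomial expressions involving the matrix units. In particular, they are respected by homomorphisms which preserve the matrix units.

\smallskip\noindent
\emph{Wedderburn splitting.} A surjection of Jordan algebras $E\to J$ with square-zero kernel has a homomorphic section if $J$ is Euclidean. For $\dim E<\infty$ this is the theorem of Albert and Penico~\cite{Pe}. The general case follows because finitely generated bimodules over a finite-dimensional Jordan algebra are finite-dimensional.

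\subsection{A review of ultraproducts}\label{ultra}

Fix a free ultrafilter on $\mathbb N$. Limits and the words ``almost all $n$'' refer to it. The ultraproduct $\prod X_n$ of finite-dimensional normed spaces is the Banach space of bounded sequences, with norm $\lim\|x_n\|$, modulo null sequences. A multilinear map between ultraproducts is \emph{internal} if it is represented by a uniformly bounded sequence of multilinear maps. An identity between internal maps holds for their representatives up to $o(1)$, \emph{uniformly} on bounded sets, as one sees by choosing a worst argument for each $n$. The same applies to norm inequalities. In particular:
\begin{enumerate}
\item[(U)] If an internal linear map $\prod X_n\to\prod Y_n$ is bounded below, then $\dim X_n\le\dim Y_n$ for almost all $n$. Equality holds for almost all $n$ if and only if the map is onto.
\end{enumerate}

If an operator $T$ has bounded norm and $\|T^2-T\|$ is small, then
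\begin{equation}\label{riesz}
P=\tfrac12\Big(I+(2T-I)\big(I+4(T^2-T)\big)^{-1/2}\Big)
\end{equation}
is idempotent and $\|P-T\|=O(\|T^2-T\|)$. Its rank is the number of eigenvalues of $T$ with real part greater than $\frac12$, counted with multiplicity. Thus the range of an internal idempotent operator is again an ultraproduct.

A \emph{limit algebra} is an ultraproduct $\A=\prod A_n$ of $\ep_n$-JB algebras with $\ep_n\to0$. It is a unital JB-algebra. For $x\in A_n$, let $d(x)$ be the number of eigenvalues of $U_x$ with real part greater than $\frac12$. If $p=(p_n)$ is a nonzero projection, then applying~\eqref{riesz} to $U_{p_n}$ gives
\[ U_p\A=\prod P_nA_n,\qquad\dim P_nA_n=d(p_n). \]
With the product $P_n(xy)$, the space $P_nA_n$ is an $\ep_n'$-JB algebra for almost all $n$, where $\ep_n'\to0$, because the axioms hold exactly in the limit. Hence every nonzero corner of a limit algebra is a limit algebra.

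\subsection{Two elementary estimates}

The first estimate is well known~\cite{HK,Kaz,Jo2}.

\begin{lem}\label{group}
Let $G$ be a finite group, and let $g_s$, $s\in G$, be operators on a Banach space with $g_1=I$, $\|g_s\|\le10$ and $\|g_{st}-g_sg_t\|\le\delta$. If $\delta$ is below an absolute constant, then there is a representation $\rho$ of $G$ with $\|\rho_s-g_s\|=O(\delta)$, where the implied constant is absolute.
\end{lem}

\Pf Put $c(s,t)=g_{st}-g_sg_t$, and let $h_s$ be the average over $t$ of $c(s,t)g_{t^{-1}}$. Multiply the identity
\[ c(rs,t)+c(r,s)g_t=c(r,st)+g_rc(s,t) \]
on the right by $g_{t^{-1}}$ and average. We get $h_{rs}+c(r,s)=h_rg_s+g_rh_s+O(\delta^2)$. So $g+h$ is multiplicative up to $O(\delta^2)$, and $h_1=0$. Now iterate. \EPf

\begin{lem}\label{norms}
Suppose that two norms $N,N'$ on a finite-dimensional algebra both satisfy $(1-\delta)|x|^2\le|x^2|\le(1+\delta)|x|^2$, where $\delta<1$. Then $N\le\frac{1+\delta}{1-\delta}N'$.
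\end{lem}

\Pf Let $\lambda=\sup N/N'$. Then $(1-\delta)N(x)^2\le\lambda N'(x^2)\le\lambda(1+\delta)N'(x)^2$, so $(1-\delta)\lambda^2\le(1+\delta)\lambda$. \EPf

\section{Improving approximate homomorphisms}

In this section we prove Proposition~\ref{improve}.

\subsection{Adding a row and a column}

The following algebraic lemma will be used both here and in Section~\ref{factors}.

\begin{lem}\label{extend}
Let $J'$ be a unital Jordan algebra containing $H_4(\R)$ as a subalgebra. Put $e_0=1-e_1-\dots-e_4$ and $J=U_{1-e_4}J'$. Let $\varphi:J\to E$ and $\chi:H_4(\R)\to E$ be homomorphisms of Jordan algebras which agree on $H_3(\R)$ and satisfy $\varphi(e_0)\chi(e_4)=0$. Then:
\begin{enumerate}
\item[(a)] there is a unique homomorphism $\psi:J'\to E$ extending $\varphi$ and $\chi$;
\item[(b)] if $\varphi$ is an isomorphism onto a corner of $E$, then so is $\psi$;
\item[(c)] if the algebras are ultraproducts with internal products and $\varphi$ is internal, then so is $\psi$.
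\end{enumerate}
\end{lem}

\Pf The images $p_0,\dots,p_4$ of $e_0,\dots,e_4$ are orthogonal idempotents. Passing to a corner, we may assume that their sum is the unit of $E$. For distinct $i,j\in\{1,\dots,4\}$, put $s_{ij}=1-e_i-e_j+u_{ij}$. In $\R e_0\oplus H_4(\R)$ we compute
\[ s_{ij}^2=1,\qquad U_{s_{ij}}s_{jk}=s_{ik},\qquad U_{s_{ij}}s_{kl}=s_{kl} \]
for distinct $i,j,k,l$. Therefore the automorphisms $U_{s_{ij}}$ satisfy the defining relations among the transpositions of $S_4$. This gives an action of $S_4$ on $J'$, and in the same way an action on $E$. Both actions permute the Peirce spaces in the natural way. The map $\chi$ is $S_4$-equivariant. The map $\varphi$ is $S_3$-equivariant, since for $i,j\le3$ the operator $U_{s_{ij}}$ agrees on $J$ with $U_{s_{ij}-e_4}$, and similarly in $E$.

For $1\le k\le4$, define a homomorphism on $J^k=U_{1-e_k}J'$ by $\psi_k=g\varphi g^{-1}$, where $g\in S_4$ and $g(4)=k$. By equivariance it does not depend on $g$. It maps $J'_{ij}$ into $E_{ij}$ for $i,j\ne k$. The transposition $(kl)$ acts trivially on $J^k\cap J^l$ and on the corresponding corner of $E$. Since $\psi_l=(kl)\psi_k(kl)$, the maps $\psi_k$ and $\psi_l$ agree on $J^k\cap J^l$. Every Peirce space lies in some $J^k$, so we obtain a linear map $\psi$ on $J'$. It extends $\varphi$ and $\chi$.

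Consider two Peirce spaces. If their indices omit some $k\in\{1,\dots,4\}$, then both lie in $J^k$, where $\psi$ is multiplicative. Otherwise their index sets are disjoint, and the products vanish in both $J'$ and $E$. Thus $\psi$ is a homomorphism. It is unique because $J$ and $H_4(\R)$ generate $J'$. Parts (b) and (c) follow from the formula for $\psi$ on each Peirce space. \EPf

\subsection{Square-zero extensions}

\begin{lem}\label{split}
Let $\J=\prod J_n$, where the $J_n$ are simple Euclidean Jordan algebras, and let $\M$ be another ultraproduct. Suppose that $E=\J\oplus\M$ has an internal Jordan product for which $\M^2=0$ and the projection $\pi:E\to\J$ is a homomorphism. If almost all $J_n$ have rank two, assume that there is an internal linear isomorphism $m:\J\to\M$ with $x\,m(a)=m(\pi(x)a)$. Then $\pi$ has an internal homomorphic section.
\end{lem}

\Pf Let $r_n$ be the rank of $J_n$. One of the following cases holds for almost all $n$, and we may assume that $\F$ is constant where it occurs.

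\smallskip
\emph{Case 1: $r_n=1$ or $r_n=3$.} Here $\J$ is finite-dimensional, so Wedderburn splitting applies. Every linear map on $\J$ is internal.

\smallskip
\emph{Case 2: $r_n=2$.} Write $\J=\R e_1\oplus\R e_2\oplus V$, where $V$ is an ultraproduct of Euclidean spaces. Lift $e_1,e_2$ to orthogonal idempotents $p_1,p_2$. Then $E_{ii}=\R p_i\oplus\R m(e_i)$. Put $s(v)=4L_{p_1}L_{p_2}(v,0)$ for $v\in V$. We have
\[ s(v)^2=|v|^2(p_1+p_2)+\beta_1(v)m(e_1)+\beta_2(v)m(e_2) \]
for internal quadratic forms $\beta_i$. Equation~\eqref{balance} gives $\beta_1(v)m(v)=\beta_2(v)m(v)$, so $\beta_1=\beta_2$. Write $\beta_1(v)=\langle Tv,v\rangle$ with $T$ an internal operator on $V$. Then $\sigma(v)=s(v)-\frac12m(Tv)$ lies in $E_{12}$, and $\sigma(v)^2=|v|^2(p_1+p_2)$. Together with $\sigma(e_i)=p_i$, this defines the section.

\smallskip
\emph{Case 3: $r_n=4k_n$.} Now $\J=H_4(\D)$, where $\D=\prod D_n$ and $D_n=M_{k_n}(\F)$. By Wedderburn splitting, the unital subalgebra $H_4(\R)\subset\J$ lifts to $E$. Let $p$ be the unit of the lift. By coordinatization, $U_pE=H_4(D')$, where $D'$ is an associative algebra with involution. It is an ultraproduct, and its operations are internal. The map $\pi$ induces a surjective $*$-homomorphism $D'\to\D$, which has an internal linear section $s$. Its kernel $N$ has square zero, and is thus a unital $\D$-bimodule.

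The internal map $c(a,b)=s(a)s(b)-s(ab)$ takes values in $N$ and satisfies
\begin{equation}\label{cocycle}
a\,c(b,x)-c(ab,x)+c(a,bx)-c(a,b)\,x=0.
\end{equation}
Using representatives of all the operations, define
\[ h_n(a)=\int c_n(a,u^*)\,s_n(u)\,du, \]
where $du$ is Haar probability measure on the unitary group of $D_n$. These maps are uniformly bounded, and define an internal map $h:\D\to N$. In $D_n\otimes_\R D_n$ we have
\[ \int bu^*\otimes u\,du=\int u^*\otimes ub\,du. \]
Indeed, this holds for unitary $b$ by invariance, and the unitaries span $D_n$. Put $x=u^*$ in~\eqref{cocycle}, multiply on the right by $u$, and integrate. This is legitimate because the errors at level $n$ are $o(1)$ uniformly in $u$. The result is
\[ c(a,b)=a\,h(b)-h(ab)+h(a)\,b, \]
which says that $\sigma_0=s-h$ is a homomorphic section. So is $a\mapsto\sigma_0(a^*)^*$. Since $N^2=0$, the mean of these two sections is again a homomorphism, and it commutes with the involution. Applying it entrywise gives the section $H_4(\D)\to H_4(D')$.

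\smallskip
\emph{Case 4: $r_n=4k_n+j$, with $k_n\ge1$ and $j\in\{1,2,3\}$.} By Case~3 and induction on $j$, there is an internal homomorphic section $\sigma$ over the corner $\prod H_{r_n-1}(\F)$. Denote by $e_1,e_2,e_3$ three diagonal matrix units of this corner, and by $e_4$ the diagonal unit outside it. They determine a copy of $H_4(\R)$ in $\J$. Put $p_1=\sigma(e_1)$. Lift $e_4$ to an idempotent $p_4$ in the subalgebra annihilated by $\sigma(1-e_4)$, and lift $u_{14}$ to $v\in E_{p_1p_4}$. Then $v^2=p_1+p_4+w$ with $w\in\M$. The element $v'=\frac12(3v-v^3)=v-\frac12vw$ is another lift in $E_{p_1p_4}$, and power-associativity gives $v'^2=p_1+p_4$.

Thus $\sigma|_{H_3(\R)}$ extends to a homomorphic section over $H_4(\R)$. Lemma~\ref{extend} gives an internal homomorphism $\psi:\J\to E$ extending both sections. By the uniqueness in that lemma, $\pi\psi=I$. \EPf

\subsection{Proof of Proposition~\ref{improve}}

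Call $\varphi:J\to A$ \emph{admissible} if $J$ is simple, $\frac12\|a\|\le\|\varphi(a)\|\le2\|a\|$, and $\varphi$ is onto when $J$ has rank two. We claim that there are absolute constants $\kappa,\delta_1$ such that, if $\varphi$ is admissible and $\kappa\ep\le\df\varphi\le\delta_1$, then there is $\psi$ with
\begin{equation}\label{step}
\|\psi-\varphi\|\le\kappa\df\varphi,\qquad\df\psi\le\tfrac12\df\varphi.
\end{equation}
The proposition follows by iterating until the defect is at most $\kappa\ep$. The total displacement is at most $2\kappa\df\varphi$, so all the maps remain admissible if $\delta_0=\min(\delta_1,1/(12\kappa))$.

Suppose the claim is false. Choose a counterexample $\varphi_n:J_n\to A_n$ for $\kappa=n$ and $\delta_1=1/n$, and put $t_n=\df\varphi_n$. Then $t_n\to0$ and $\ep_n/t_n\to0$. The bilinear maps
\[ f_n(a,b)=t_n^{-1}\big(\varphi_n(a)\varphi_n(b)-\varphi_n(ab)\big) \]
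have norm one. Equip $E_n=J_n\oplus A_n$ with the product
\[ (a,x)(b,y)=\big(ab,\ \varphi_n(a)y+\varphi_n(b)x+f_n(a,b)\big), \]
and put $\iota_n(a,x)=\varphi_n(a)+t_nx$. For bounded $u,v\in E_n$,
\begin{equation}\label{iota}
\iota_n(u)\iota_n(v)=\iota_n(uv)+O(t_n^2).
\end{equation}
Since $J_n$ is a Jordan algebra, $(u^2v)u-u^2(vu)$ has the form $(0,w)$. Applying $\iota_n$ and using~\eqref{iota} and (A3), we find $t_nw=O(\ep_n+t_n^2)$, so $w=o(1)$. Therefore $\prod E_n=\J\oplus\A$ is a Jordan algebra. It satisfies the hypotheses of Lemma~\ref{split}, with $m(a)=(0,\varphi(a))$ in rank two.

Let $\sigma(a)=(a,h(a))$ be an internal homomorphic section. Put $\sigma_n(a)=(a,h_n(a))$ and $\psi_n=\iota_n\sigma_n=\varphi_n+t_nh_n$. Uniformly on the unit ball, $\sigma_n(a)\sigma_n(b)-\sigma_n(ab)=(0,o(1))$. Hence $\df\psi_n=o(t_n)$, by~\eqref{iota}. Since the $h_n$ are uniformly bounded, $\psi_n$ satisfies~\eqref{step} with $\kappa=n$ for almost all $n$. This contradiction finishes the proof. \EPf

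\begin{cor}\label{represent}
Let $\A=\prod A_n$ be a limit algebra, and let $\varphi:\prod J_n\to\A$ be an internal injective homomorphism, where the $J_n$ are simple. Assume that $\varphi$ is onto if almost all $J_n$ have rank two. Then $\varphi$ is represented, for almost all $n$, by admissible maps of defect at most $\kappa\ep_n$.
\end{cor}

\Pf Since $\varphi$ is isometric, any representatives satisfy the hypotheses of Proposition~\ref{improve} for almost all $n$; in rank two we use (U). Their defects tend to zero, so the corrected maps still represent $\varphi$. \EPf

\section{Projections in limit algebras}

Throughout this section, $\A=\prod A_n$ is a limit algebra. A projection $e\ne0$ is \emph{minimal} if $U_e\A=\R e$. Orthogonal projections $p,q$ are \emph{connected} if $\A_{pq}\ne0$.

\begin{lem}\label{projection}
If $\A\ne\R1$, then $\A$ has a projection other than $0$ and $1$.
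\end{lem}

\Pf We use the classical fact that a homogeneous quadratic map $Q:\R^k\to\R^k$, $k\ge1$, has a real eigenvector; compare~\cite{KY}. This is clear for $k=1$. If it failed for $k\ge2$, then $Q/|Q|$ would be a self-map of the sphere homotopic to the identity. But an even map has even degree.

For almost all $n$ we have $\dim A_n\ge2$. Choose functionals $\omega_n$ on $A_n$ with $\omega_n(1)=1$ and $\|\omega_n\|\le2$. Apply the fact above to the map $x\mapsto x^2-\omega_n(x^2)1$ on $\ker\omega_n$. We obtain unit vectors $x_n\in\ker\omega_n$ with $x_n^2=\lambda_nx_n+\mu_n1$, where $\lambda_n,\mu_n$ are bounded. Their limit $x$ is not a scalar, and $y=x-\frac\lambda21$ satisfies $y^2=c1$ for some $c\in\R$. The JB axioms force $c>0$. Then $\frac12(1+y/\sqrt c)$ is the required projection. \EPf

\begin{lem}\label{select}
If $p$ and $q$ are connected, then there are connected minimal projections $e\le p$ and $f\le q$.
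\end{lem}

\Pf It suffices to find a minimal $f\le q$ connected to $p$, and then to repeat the argument for $f$ and $p$. Write $U_q\A=\prod B_n$, where $B_n\subset A_n$ is an $\ep'_n$-JB algebra with product $*$, as in Subsection~\ref{ultra}. Put
\[ S_n=\{x\in B_n:\ \|x\|\le2,\ \|x*x-x\|\le\kappa\ep_n',\ \|4L_{p_n}L_x\|\ge\tfrac12\}, \]
where the multiplication operators act on $A_n$.

For a projection $f\le q$, the operator $4L_pL_f$ is idempotent with range $\A_{pf}$, so its norm is either $0$ or at least $1$. By Corollary~\ref{represent} with $J_n=\R$, the sequences with $x_n\in S_n$ for almost all $n$ represent exactly the projections $f\le q$ connected to $p$. In particular, $S_n$ is nonempty for almost all $n$.

Choose $x_n\in S_n$ with $d(x_n)$ least, and let $f=(x_n)$. If $f$ is not minimal, Lemma~\ref{projection} applied to $U_f\A$ splits it into nonzero orthogonal projections $f'+f''$. Since $\A_{pf}=\A_{pf'}\oplus\A_{pf''}$, we may assume that $f'$ is connected to $p$. Then $f'=(x_n')$ with $x_n'\in S_n$. As $U_{f'}\A$ is properly contained in $U_f\A$, (U) gives $d(x'_n)<d(x_n)$ for almost all $n$, a contradiction. \EPf

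\begin{lem}\label{frames}
Let $p_1,\dots,p_k$, $k\ge2$, be orthogonal minimal projections with sum $p$, and suppose that $p_1$ is connected to all the others. Then $x^2=\|x\|^2(p_1+p_j)$ for $x\in\A_{1j}$, $j\ge2$. If $k\ge3$, then $U_p\A\cong H_k(\F)$, where $\dim\F=\dim\A_{12}$ and $\F$ is one of $\R,\mathbb C,\mathbb H,\mathbb O$. If $k\ge4$, then $\F\ne\mathbb O$.
\end{lem}

\Pf This is the classical argument. For $0\ne x\in\A_{1j}$, minimality gives $x^2=\alpha p_1+\beta p_j$. Equation~\eqref{balance} gives $\alpha=\beta$, and the JB axioms give $\alpha=\|x\|^2$. Hence $U_p\A$ contains matrix units, and for $k\ge3$ it equals $H_k(D)$. The symmetric elements of the alternative algebra $D$ are scalars, and $aa^*=a^*a>0$ for $a\ne0$. So $D$ is a unital composition algebra with positive definite norm form. The Hurwitz theorem, which needs no assumption on the dimension, identifies it with one of the four algebras. For $k\ge4$ it is associative. \EPf

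\section{Algebras without central projections}\label{factors}

A projection $p$ is \emph{central} if it is not connected to $1-p$.

\begin{prop}\label{factor}
Suppose that the limit algebra $\A=\prod A_n$ has no central projections other than $0$ and $1$. Then, for almost all $n$, there is an admissible bijection $J_n\to A_n$ of defect at most $\kappa\ep_n$.
\end{prop}

\Pf By Corollary~\ref{represent} and (U), it is enough to find an internal isomorphism $\prod J_n\to\A$ with the $J_n$ simple. We may assume $\A\ne\R1$. Lemmas~\ref{projection} and~\ref{select} then give connected minimal projections $e,f$.

Suppose first that $e+f=1$. Write $\A_{ef}=\prod V_n$, and take $\omega_n$ as in the proof of Lemma~\ref{projection}. By Lemma~\ref{frames}, $\omega_n(x^2)=(1+o(1))\|x\|^2$ uniformly on $V_n$. Hence $\omega_n(xy)$ is an inner product on $V_n$ for almost all $n$. The ultraproduct of the associated spin factors is internally isomorphic to $\A$.

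Now suppose that $e+f\ne1$. Since $e+f$ is not central, there are connected minimal projections $q_1\le e+f$ and $q_3\le1-e-f$. The corner $U_{e+f}\A$ is a spin factor, possibly of infinite dimension. Therefore $q_2=e+f-q_1$ is minimal and connected to $q_1$. By Lemma~\ref{frames}, $\A$ has a corner isomorphic to some $H_3(\F)$. Fix this $\F$.

Call a map $\varphi_n:H_r(\F)\to A_n$ \emph{full} if it is admissible, $r\ge3$, and
\[ \df\varphi_n\le\kappa\ep_n,\qquad d(\varphi_n(1))=\dim H_r(\F). \]
Here $r=3$ if $\F=\mathbb O$. By (U), a sequence of full maps represents an isomorphism onto a corner of $\A$. Conversely, by Corollary~\ref{represent} and (U), every internal isomorphism of $\prod H_{r_n}(\F)$, $r_n\ge3$, onto a corner is represented by full maps. In particular, full maps exist for almost all $n$.

Choose a full map $\varphi_n$ with $r=r_n$ as large as possible. Let $\varphi$ be the limit, and put $p=\varphi(1)$. We must show that $p=1$.

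Otherwise, Lemma~\ref{select} gives connected minimal projections $p_1\le p$ and $p_4\le1-p$. By functional calculus, $\varphi^{-1}(p_1)$ is represented by projections of $H_{r_n}(\F)$, and by minimality almost all of them have rank one. The automorphism group of a simple Euclidean Jordan algebra is transitive on such projections~\cite[chap.~IV]{FK}. So we may assume $p_1=\varphi(e_1)$.

Lemma~\ref{frames}, applied to $p_1,\varphi(e_2),\varphi(e_3),p_4$, shows that $\F\ne\mathbb O$. It also gives $v\in\A_{p_1p_4}$ with $v^2=p_1+p_4$. Consider $\prod H_{r_n+1}(\F)$, and give the label $4$ to its new row and column. The restriction of $\varphi$ to $H_3(\R)$ extends to $H_4(\R)$ by $e_4\mapsto p_4$ and $u_{14}\mapsto v$. By Lemma~\ref{extend}, $\varphi$ extends to an internal isomorphism of $\prod H_{r_n+1}(\F)$ onto a corner of $\A$. This isomorphism is represented by full maps, contrary to the maximality of $r_n$. \EPf

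\section{The center}

We now split an $\ep$-JB algebra $A$ into blocks, with an error independent of their number. In this section $\ep$ is sufficiently small, and all implied constants are absolute.

\subsection{Approximate central projections}

Let $\mathcal P(\delta)$ be the set of operators $P$ on $A$ such that
\[ \|P\|\le3,\qquad\|P^2-P\|\le\delta,\qquad\|P(xy)-(Px)y\|\le\delta\|x\|\|y\|. \]

\begin{lem}\label{central}
There are absolute constants $\delta_2,\kappa'>0$ such that, for $\ep\le\delta\le\delta_2$, every $P\in\mathcal P(\delta)$ has norm at most $1+O(\delta)$ and lies within $O(\delta)$ of $\mathcal P(\kappa'\ep)$.
\end{lem}

\Pf Put $z=P1$. Then $P=L_z+O(\delta)$ and $z^2=z+O(\delta)$. By (A1) and (A2), $\|z\|$ is either $O(\delta)$ or $1+O(\delta)$. This gives the norm bound. In the first case $P$ is within $O(\delta)$ of $0$. In the second case, Proposition~\ref{improve} with $J=\R$ allows us to move $z$ by $O(\delta)$ so that $\|z^2-z\|\le\kappa\ep$. We show that then $L=L_z$ lies in $\mathcal P(O(\ep))$.

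Write $(a,b,c)=(ab)c-a(bc)$. Polarizing (A3) gives, for bounded arguments,
\[ (ab,y,c)+(bc,y,a)+(ca,y,b)=O(\ep). \]
With $a=b=y=z$, we get $L(L-I)(2L-I)=O(\ep)$. Hence $T=4(L-L^2)$ satisfies $T^2=T+O(\ep)$. Since $\|T\|=O(\delta)\le\frac12$, it follows that $T=O(\ep)$. With $a=b=z$ and $c=x$, we get
\begin{equation}\label{peirce}
x(Ly)-L(xy)+2L((Lx)y)-2(Lx)(Ly)=O(\ep).
\end{equation}
Write $x_1=Lx$ and $x_0=x-Lx$, and similarly for $y$. Substituting these components in~\eqref{peirce}, in both orders, shows that
\[ L(x_1y_1)-x_1y_1,\qquad L(x_0y_0),\qquad x_1y_0,\qquad x_0y_1 \]
are all $O(\ep)$. Therefore $L(xy)=(Lx)y+O(\ep)$. \EPf

\begin{prop}\label{blocks}
There are nonzero idempotent operators $Q_1,\dots,Q_m$ on $A$, with $Q_iQ_j=0$ for $i\ne j$ and $\sum Q_i=I$, such that the operators $Q_S=\sum_{i\in S}Q_i$ have the following properties:
\begin{enumerate}
\item[(a)] every $Q_S$ lies in $\mathcal P(O(\ep))$, and every element of $\mathcal P(\kappa'\ep)$ is within $O(\ep)$ of some $Q_S$;
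\item[(b)] the product $x*y=\sum_iQ_i\big((Q_ix)(Q_iy)\big)$ satisfies $\|x*y-xy\|=O(\ep)\|x\|\|y\|$.
\end{enumerate}
\end{prop}

\Pf Let $P,P'\in\mathcal P(\kappa'\ep)$. Up to $O(\ep)\|x\|$, both $PP'x$ and $P'Px$ equal $(P1)(P'x)$. Thus $P$ and $P'$ commute up to $O(\ep)$. It follows that $PP'$ and $I-P$ lie in $\mathcal P(O(\ep))$, and hence within $O(\ep)$ of $\mathcal P(\kappa'\ep)$, by Lemma~\ref{central}. It also follows that $(P-P')^3=P-P'+O(\ep)$. So $\|P-P'\|\le\frac12$ implies $\|P-P'\|=O(\ep)$.

Therefore $\|P-P'\|\le\frac12$ is an equivalence relation on $\mathcal P(\kappa'\ep)$. It has finitely many classes, because $A$ is finite-dimensional. The operations $PP'$ and $I-P$ are well defined on classes. They make the set of classes into a Boolean algebra, since each axiom holds up to $O(\ep)$. Identify it with the algebra of subsets of $\{1,\dots,m\}$, and choose representatives $P_S$, with $P_\varnothing=0$.

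The operators $I-2P_S$ are multiplicative up to $O(\ep)$ with respect to symmetric difference. By Lemma~\ref{group}, they are within $O(\ep)$ of a representation $S\mapsto\rho_S$. The operators $Q_S=\frac12(I-\rho_S)$ are commuting idempotents, and
\[ Q_SQ_T-Q_{S\cap T}=O(\ep),\qquad(I-Q_S)-Q_{S^c}=O(\ep). \]
A difference of commuting idempotents equals its cube, so it vanishes if its norm is less than one. Hence $S\mapsto Q_S$ is a Boolean homomorphism. The operators $Q_i=Q_{\{i\}}$ are nonzero because $\|P_{\{i\}}\|>\frac12$. This proves (a).

For (b), note that $\rho_S=\sum\pm Q_i$ runs through all choices of signs. Consequently
\[ x*y=4^{-m}\sum_{S,T}\rho_S\rho_T\big((\rho_Sx)(\rho_Ty)\big). \]
By (a), each term of this average is within $O(\ep)\|x\|\|y\|$ of $xy$. \EPf

\subsection{Proof of Theorem~\ref{main}}

By Proposition~\ref{blocks}, $(A,*)$ is a $C_1\ep$-JB algebra for an absolute constant $C_1$. It is the direct sum of its ideals $A_i=Q_iA$. Each $A_i$, with the induced norm and the element $Q_i1$, is also a $C_1\ep$-JB algebra.

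We claim that, if $\ep$ is below an absolute constant, then every block admits an admissible bijection $\varphi_i:J_i\to A_i$ of defect at most $\kappa C_1\ep$. If not, there are $\ep_n$-JB algebras $A^{(n)}$, with $\ep_n\to0$, having blocks $B_n$ for which this fails. By Proposition~\ref{factor}, $\B=\prod B_n$ has a central projection $w\ne0,1$. Since $\B$ is a direct summand of the algebra $\prod A^{(n)}$, the operator $L_w$ on the latter is idempotent and satisfies $L_w(xy)=(L_wx)y$. It is thus represented by operators in $\mathcal P(o(1))$. By Lemma~\ref{central} and Proposition~\ref{blocks}(a), it is also represented by operators $Q_{S_n}$. These restrict to $0$ or $I$ on $B_n$, so $L_w$ restricts to $0$ or $I$ on $\B$. This contradiction proves the claim.

Put $J=\bigoplus J_i$ and $\varphi=\bigoplus\varphi_i$. By Lemma~\ref{norms}, applied to $(A,*)$, the norms $\|x\|$ and $\max_i\|Q_ix\|$ agree up to a factor $1+O(\ep)$. Since the norm of $J$ is the maximum of the norms of its summands, we have $\frac13\|a\|\le\|\varphi(a)\|\le3\|a\|$, and $\varphi$ has defect $O(\ep)$ for the product $*$. By Proposition~\ref{blocks}(b), the same holds for the original product.

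Let $\alpha$ and $\beta$ be the minimum and maximum of $\|\varphi(a)\|$ on the unit sphere of $J$. This sphere is preserved by squaring, so (A1) and (A2) give
\[ \alpha\le(1+\ep)\alpha^2+O(\ep),\qquad(1-\ep)\beta^2\le\beta+O(\ep). \]
As $\alpha\ge\frac13$, we get $\alpha\ge1-O(\ep)$ and $\beta\le1+O(\ep)$.

Finally, taking $a=\varphi^{-1}(1)$ in $\varphi(1)\varphi(a)=\varphi(a)+O(\ep)$ shows that $\varphi(1)=1+O(\ep)$. Choose a functional $\omega$ on $J$ with $\|\omega\|=\omega(1)=1$. Adding $\omega(\cdot)(1-\varphi(1))$ to $\varphi$ makes it unital and changes it by $O(\ep)$. \EPf

\section{Almost idempotent positive maps}

Let $B$, $\Phi$ and $\eta$ be as in Theorem~\ref{positive}. Juxtaposition continues to denote the Jordan product of $B$. Recall that $\|\Phi\|=1$, and that $\Phi(u^2)\ge\Phi(u)^2$ for all $u\in B$, by Kadison's inequality~\cite{Kad}. Applying~\eqref{riesz} to $\Phi$ gives an idempotent $P$ with $P1=1$ and $\|P-\Phi\|=O(\eta)$. Following~\cite{ES}, put
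\[ A=PB,\qquad x*y=P(xy). \]

\begin{prop}\label{ES}
The algebra $(A,*)$ is an $O(\eta)$-JB algebra, with an absolute implied constant.
\end{prop}

\Pf Axioms (A1) and (A4) are clear. If $x,y\in A$ and $\|y\|\le\|x\|=1$, then Kadison's inequality gives $x*x+y*y\ge x^2-O(\eta)1$. This proves (A2).

We turn to (A3). All elements below have norm $O(1)$, and $x,y$ always belong to $A$. Put
\[ N(u)=\|\Phi(u^2)\|^{1/2},\qquad q(u,v)=\Phi\big(\Phi(uv)-\Phi(u)\Phi(v)\big). \]
After composition with any state, the bilinear maps $\Phi(uv)$ and $q(u,v)$ are positive semidefinite. By the Cauchy--Schwarz inequality, $N$ is a seminorm, and
\[ \|\Phi(uv)\|\le N(u)N(v),\qquad\|q(u,v)\|^2\le\|q(u,u)\|\,\|q(v,v)\|. \]
We have $\|q(u,u)\|\le N(u)^2$ and $q(x,x)=O(\eta)$. Therefore
\begin{equation}\label{module}
\Phi(xu)=\Phi(x\Phi(u))+O\big(\eta+\sqrt\eta\,N(u)\big).
\end{equation}
Call $u$ \emph{negligible} if $N(u)=O(\sqrt\eta)$ and $\Phi(u)=O(\eta)$. For negligible $u,v$, the preceding estimates give
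\begin{equation}\label{neg1}
\Phi(xu)=O(\eta),\qquad\Phi(uv)=O(\eta).
\end{equation}

The element $r(x,y)=x*y-xy$ is negligible. Indeed, $Pr(x,y)=0$, so $\Phi(r(x,y))=O(\eta)$. Moreover, $r(x,x)$ is within $O(\eta)$ of the positive element $b=\Phi(x^2)-\Phi(x)^2$, and $b^2\le\|b\|b$ gives $N(b)^2=O(\eta)$. The bound on $N(r(x,y))$ follows by polarization. Writing $xy=x*y-r(x,y)$, we deduce from~\eqref{neg1} that
\begin{equation}\label{neg2}
\Phi((xy)u)=O(\eta)\qquad\text{for negligible }u.
\end{equation}

We next show that $yu$ is negligible whenever $u$ is. By~\eqref{neg1} and scaling, it suffices to prove that
\[ S=\sup\{N(yu):\ y\in A,\ \|y\|\le1,\ \|u\|\le1,\ N(u)\le\sqrt\eta\,\} \]
is $O(\sqrt\eta)$. Take $y,u$ as in the supremum, and put $w=u^2$. Then $\|w\|\le1$, $\|\Phi(w)\|\le\eta$, and $N(w)\le\sqrt\eta$ because $u^4\le u^2$. So $w$ is negligible and $N(yw)\le S$. Equations~\eqref{module}--\eqref{neg2} now give
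\[ \Phi(U_yw)=2\Phi(y(yw))-\Phi(y^2w)=O(\eta+\sqrt\eta\,S). \]
Apply the matrix inequality $(T+T^*)^2\le2(TT^*+T^*T)$ to the associative product $T$ of $y$ and $u$. In Jordan notation it yields
\[ (yu)^2\le\tfrac12\big(U_y(u^2)+U_u(y^2)\big)\le\tfrac12(U_yw+w). \]
Applying $\Phi$ and taking the supremum, we obtain $S^2=O(\eta+\sqrt\eta\,S)$. Hence $S=O(\sqrt\eta)$.

Finally, put $r_1=r(x,x)$, $r_2=r(y,x)$ and $r_3=r(x*x,y)$. These elements are negligible, and so is $r_1y$. By~\eqref{neg1} and~\eqref{neg2},
\begin{align*}
(x*x)*(y*x)&=P\big((x^2+r_1)(yx+r_2)\big)=P\big(x^2(yx)\big)+O(\eta),\\
((x*x)*y)*x&=P\big((x^2y+r_1y+r_3)x\big)=P\big((x^2y)x\big)+O(\eta).
\end{align*}
The Jordan identity of $B$ now gives (A3). \EPf

\subsection{Proof of Theorem~\ref{positive}}

By Proposition~\ref{ES} and Theorem~\ref{main}, there is a unital linear bijection $\varphi:J\to(A,*)$ which has defect $O(\eta)$ and is isometric up to a factor $1+O(\eta)$. Put $\Delta=\varphi$ and $\Upsilon=\varphi^{-1}P$. These maps are unital, of norm $1+O(\eta)$, and
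\[ \Upsilon\Delta=I,\qquad\Delta\Upsilon=P,\qquad\Upsilon(\Delta(a)\Delta(b))=\varphi^{-1}(\varphi(a)*\varphi(b)). \]
The remaining estimates follow. \EPf

\section{Open problems}

\subsection{Exact positivity}

In the completely positive setting, Kitaev~\cite{Ki} can choose both factors to be completely positive. His averaging procedure uses the associative product, and we do not know a substitute for it which is uniform over all spin factors.

\begin{quest}\label{q1}
Can $\Delta$ and $\Upsilon$ in Theorem~\ref{positive} be chosen positive, if one only asks that $\|\Upsilon\Delta-I\|$ and $\|\Delta\Upsilon-\Phi\|$ tend to zero with $\eta$, uniformly in the dimension?
\end{quest}

\subsection{Power-associativity}

In the exact theory~\cite{JNW}, the Jordan identity can be replaced by power-associativity. Our proof of the linear rate uses the Jordan identity in the square-zero extension of Lemma~\ref{split}, where no positivity is available.

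\begin{quest}
Does Theorem~\ref{main} hold, with the same rate, if (A3) is replaced by $\|x^2x^2-x(xx^2)\|\le\ep\|x\|^4$?
\end{quest}

\end{document}
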